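\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dn}[1]{\boldsymbol{#1}}
\newcommand{\mt}[1]{\mathrm{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Power-Expected-Posterior Priors as Mixtures of $g$-Priors under General Baseline Priors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Summary:}
The power-expected-posterior (PEP) prior turns a baseline prior into a prior for model comparison by averaging over imaginary data. In normal linear models it is known to be a mixture of $g$-priors when the baseline prior of the coefficients is flat. We remove this restriction. For every baseline that is itself a mixture of $g$-priors, proper or improper, we prove that the PEP prior is a signed mixture of $g$-priors, with an explicit and unique mixing measure. The weights are non-negative for all such baselines if and only if the training sample exceeds its minimal size by at most one. For larger training samples they are non-negative only on a nowhere dense set of proper baselines. Zellner's $g$-prior always belongs to this set, and its mixing distribution is found in closed form. Conversely, every mixture of $g$-priors is the PEP prior of an essentially unique invariant baseline. We also determine which conjugate normal baselines, with several responses and designs of any rank, give a mixture of normal distributions.

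\section{Introduction}

Suppose that data $\dn y$ of size $n$ are used to compare a model $M_0$ with a larger model $M_1$, and that $M_\ell$ has parameter $\dn\vartheta_\ell$ and baseline prior $\pi_\ell^N$. The expected-posterior prior (EPP) of P\'erez and Berger (2002) averages the baseline posterior of $M_1$ over imaginary samples $\dn y^*$, of size $n^*$, drawn from the prior predictive distribution of $M_0$. With a minimal training sample this leads to the intrinsic prior of Berger and Pericchi (1996). Fouskakis, Ntzoufras and Draper (2015) first raise the likelihood of $\dn y^*$ to the power $1/\delta$ and normalize it. If $m_\ell^N(\dn y^*|\delta)$ denotes the resulting marginal likelihood, their PEP prior is $\pi_0^{PEP}=\pi_0^N$ and
\begin{equation}\label{pep}
\pi_1^{PEP}(\dn\vartheta_1)=\int\pi_1^N(\dn\vartheta_1|\dn y^*,\delta)\,m_0^N(\dn y^*|\delta)\,d\dn y^*
=\pi_1^N(\dn\vartheta_1)\,\E\left[\frac{m_0^N(\dn y^*|\delta)}{m_1^N(\dn y^*|\delta)}\right].
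\end{equation}
The expectation is under the normalized power likelihood of $M_1$ at $\dn\vartheta_1$. The EPP corresponds to $\delta=1$, and the recommended PEP prior to $\delta=n^*=n$.

Fouskakis and Ntzoufras (2022) proved that, in normal linear models with a flat baseline prior on the coefficients, \eqref{pep} is a beta mixture of the $g$-priors of Zellner (1986). The corresponding fact for the intrinsic prior is in Womack, Le\'on-Novelo and Casella (2014). This places the PEP prior in the class studied by Liang et al.\ (2008), for which a Bayes factor is a one-dimensional integral.

Other baselines are in use, and we know of no such representation for them. Fouskakis et al.\ (2015) start from a $g$-prior and estimate marginal likelihoods by simulation. Fouskakis and Ntzoufras (2016) regain conjugacy by changing the construction, conditioning on the error variance. Tzoumerkas, Fouskakis and Ntzoufras (2022) use shrinkage baselines. For several responses, intrinsic priors from improper baselines are studied by Torres-Ruiz, Moreno and Gir\'on (2011) and Mulder and Pericchi (2018).

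In this work we ask how far the mixture representation extends. Let $k_1$ be the number of coefficients of $M_1$, so that the minimal training sample size is $k_1+1$. Our results are as follows.
\begin{enumerate}
\item For every baseline mixture of $g$-priors, the PEP prior is a signed mixture of $g$-priors with explicit weights (Theorem~\ref{T1}). The theorem of Fouskakis and Ntzoufras (2022) is the case $g=\infty$.
\item The PEP construction maps the class of mixtures of $g$-priors into itself if and only if $n^*\le k_1+2$. Beyond this size, negative weights occur for an open dense set of baselines (Theorem~\ref{T2}).
\item A $g$-prior baseline gives a negative binomial mixture of beta laws for $g$, for every $n^*$ (Proposition~\ref{PZ}). The hyper-$g/n$ baseline can give negative weights (Proposition~\ref{PH}).
\item Every mixture of $g$-priors is a PEP prior, for an invariant baseline that is unique up to a constant factor (Theorem~\ref{T3}).
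\item For conjugate normal baselines we give a necessary and sufficient condition, allowing several responses and more covariates than observations (Theorem~\ref{T4}).
\end{enumerate}
We also show that the PEP prior from a proper baseline mixture is information consistent exactly when the baseline is. Each result is derived first and then stated.

\section{PEP Prior as a Signed Mixture of Normal Distributions in Normal Linear Model Comparison}\label{S2}

\subsection{Models and Baseline Priors}

We compare
\[
M_0:\ \dn y\sim N_n(\mt X_0\dn\beta_0,\sigma^2\mt I),\qquad
M_1:\ \dn y\sim N_n(\mt X_0\dn\beta_0+\mt X_e\dn\beta_e,\sigma^2\mt I),
\]
where $\mt X_0$ has $k_0$ columns and $\mt X_e$ has $k=k_1-k_0\ge1$ columns. The imaginary design $[\mt X_0^*|\mt X_e^*]$ has full column rank and $n^*>k_1$ rows. The power likelihood is normal with variance $\delta\sigma^2$. Let $\mt P_0^*$ be the projection on the columns of $\mt X_0^*$, and put
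\[
n_\ell=n^*-k_\ell,\qquad \mt D=\mt X_e^{*T}(\mt I-\mt P_0^*)\mt X_e^*,\qquad
\dn\theta=\frac{\mt D^{1/2}\dn\beta_e}{\sigma\sqrt\delta},\qquad \lambda=|\dn\theta|^2.
\]
The $g$-prior $\dn\beta_e|\sigma\sim N_k(\dn0,g\sigma^2\mt D^{-1})$ says that $\dn\theta\sim N_k(\dn 0,\tau^{-1}\mt I)$ with $\tau=\delta/g$. We consider the baseline priors
\begin{equation}\label{base}
\pi_0^N=\sigma^{-1-d_0}\,d\dn\beta_0\,d\sigma,\qquad
\pi_1^N=\sigma^{-1-d}\,\psi(\lambda)\,d\dn\beta_0\,d\dn\theta\,d\sigma,\qquad
\psi(\lambda)=\int e^{-\tau\lambda/2}\,\Pi(d\tau).
\end{equation}
Here $\Pi$ is any non-zero measure on $[0,\infty)$ for which
\[
\bar\Pi(d\tau)=(1+\tau)^{-k/2}\,\Pi(d\tau)
\]
is finite; otherwise $m_1^N$ would be infinite. Multiplying $\Pi$ by a constant does not change \eqref{pep}. We write $\Delta_a$ for the unit mass at $a$. Two cases are of particular interest.
\begin{itemize}
\item A \emph{proper baseline} has $d=d_0$ and $\Pi(d\tau)=(\tau/2\pi)^{k/2}G(d\tau)$, where $G$ is a probability law for $\tau=\delta/g$ on $(0,\infty)$.
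\item The \emph{flat baseline} $\sigma^{-1-d_1}d\dn\beta_0\,d\dn\beta_e\,d\sigma$ has $\Pi\propto\Delta_0$ and $d=d_1-k$.
\end{itemize}
We assume throughout that
\begin{equation}\label{ass}
d_0\ge0,\qquad n_0+d-d_0>0,\qquad d\le d_0\ \text{ unless the baseline is flat}.
\end{equation}
The last two conditions hold automatically when $d=d_0$. For the flat baseline the second says that the second parameter of the beta distribution of Fouskakis and Ntzoufras (2022) is positive.

\subsection{Reduction to One Function}

Define
\[
\gamma_0=\frac{n_0+d_0}2,\quad \gamma_1=\frac{n_0+d}2,\quad b=\frac{n_1+d-d_0}2,\quad c=\frac{\tau}{1+\tau},
\]
and, for $v\ge0$,
\begin{equation}\label{Bh}
B(v)=\int\left(\frac{1+v}{1+cv}\right)^{\gamma_1}\bar\Pi(d\tau),\qquad
h(v)=\frac{(1+v)^{\gamma_1-\gamma_0}}{B(v)}.
\end{equation}
Let $S=RSS_1^*/\delta$ and $\dn u=\mt D^{1/2}\widehat{\dn\beta}{}^*_e/\sqrt\delta$ be formed from the least squares fit of $M_1$ to $\dn y^*$. Integrating out $\dn\beta_0$ leaves, up to a factor common to both models,
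\begin{equation}\label{lik}
\sigma^{-n_0}\exp\left\{-\frac{S+|\dn u-\sigma\dn\theta|^2}{2\sigma^2}\right\},
\end{equation}
with $\dn\theta=\dn0$ under $M_0$. A normal integral in $\dn\theta$ and a gamma integral in $\sigma$ give
\[
\frac{m_0^N(\dn y^*|\delta)}{m_1^N(\dn y^*|\delta)}
=\frac{2^{\gamma_0-\gamma_1}\Gamma(\gamma_0)}{(2\pi)^{k/2}\Gamma(\gamma_1)}\,S^{\gamma_1-\gamma_0}\,h\!\left(\frac{|\dn u|^2}{S}\right).
\]
Under $M_1$ we have $|\dn u|^2=\sigma^2x$ and $S=\sigma^2z$, where $x\sim\chi^2_k(\lambda)$ and $z\sim\chi^2_{n_1}$ are independent. Thus \eqref{pep} becomes
\begin{equation}\label{red}
\pi_1^{PEP}=\sigma^{-1-d_0}\,p(\lambda)\,d\dn\beta_0\,d\dn\theta\,d\sigma,\qquad p=\psi\varphi,\qquad \varphi(\lambda)=\kappa\,\E H(x),
\end{equation}
where
\[
H(x)=\int_0^\infty\zeta^{b-1}e^{-\zeta}\,h\!\left(\frac{x}{2\zeta}\right)d\zeta,\qquad
\kappa=\frac{\Gamma(\gamma_0)}{(2\pi)^{k/2}\,\Gamma(\gamma_1)\,\Gamma(n_1/2)}.
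\]

We next check that $p$ is integrable. The convolution of $\psi(|\dn\theta|^2)$ with the standard normal density, at a point of squared norm $x$, equals $\int e^{-cx/2}\bar\Pi(d\tau)$. Put $\gamma'=b+k/2=\gamma_1-d_0/2>0$. Polar coordinates and the substitution $x=2\zeta v$ give
\[
\int p\,d\dn\theta=\frac{\Gamma(\gamma_0)\Gamma(\gamma')}{\Gamma(\gamma_1)\Gamma(n_1/2)\Gamma(k/2)}
\int_0^\infty v^{k/2-1}h(v)\int(1+cv)^{-\gamma'}\,\bar\Pi(d\tau)\,dv.
\]
Since $(1+cv)^{-\gamma'}\le(1+v)^{d_0/2}(1+cv)^{-\gamma_1}$, the integrand in $v$ is at most $v^{k/2-1}(1+v)^{-n_0/2}$. Hence
\begin{equation}\label{mass}
\int p\,d\dn\theta\le\frac{\Gamma(\gamma_0)\Gamma(\gamma')}{\Gamma(\gamma_1)\Gamma(n_0/2)}<\infty .
\end{equation}
When $d_0=0$, equality holds and the value is one.

\subsection{The Mixing Measure}

Lemma~\ref{L} in Appendix A shows that $h$ is smooth and non-increasing, and that
\begin{equation}\label{der}
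|v^ih^{(i)}(v)|\le -C_i\,v\,h'(v)\qquad(v>0,\ i\ge1).
\end{equation}
Fix an integer $j\ge\max(b,1)$ and define a signed measure on $(0,\infty]$ by
\begin{equation}\label{W}
W(dL)=(-1)^jL^{j-1}h^{(j)}(L)\,dL+(j-1)!\,h(\infty)\,\Delta_\infty(dL).
\end{equation}
Because $h'$ is integrable, $Th'(T)\to0$ along some sequence $T\to\infty$. Expand $h(v)$ about $T$ by Taylor's formula with integral remainder of order $j$. By \eqref{der}, the terms of orders $1,\dots,j-1$ vanish along this sequence and the remainder converges absolutely. Therefore
\begin{equation}\label{will}
h(v)=\frac1{(j-1)!}\int\left(1-\frac vL\right)_+^{j-1}W(dL),
\end{equation}
where $(a)_+^0$ is the indicator of $a>0$. This is a signed form of Williamson's (1956) representation of multiply monotone functions.

Define a measure on $(0,1]$ by $\eta=\Delta_1$ if $b=j$, and otherwise by
\[
\eta(d\alpha)=\frac{\alpha^{b-1}(1-\alpha)^{j-b-1}}{\Gamma(j-b)}\,d\alpha.
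\]
The image of $\eta(d\alpha)\,\xi^{j-1}e^{-\xi}d\xi$ under $\zeta=\alpha\xi$ is $\zeta^{b-1}e^{-\zeta}d\zeta$. For $b<j$ this follows from the substitution $1/\alpha=1+a$, and it remains true when $b\le0$. Moreover,
\[
\frac1{(j-1)!}\int_0^\infty\xi^{j-1}e^{-\xi}\left(1-\frac a\xi\right)_+^{j-1}d\xi=e^{-a}\qquad(a\ge0).
\]
Inserting \eqref{will} in $H$ thus gives, subject to absolute convergence,
\[
H(x)=\iint e^{-x/(2\alpha L)}\,\eta(d\alpha)\,W(dL).
\]
The non-central $\chi^2$ distribution satisfies
\begin{equation}\label{mgf}
\E e^{-ax/2}=(1-s)^{k/2}e^{-s\lambda/2},\qquad s=\frac a{1+a}.
\end{equation}
We conclude that $\varphi(\lambda)=\int_{[0,1]}e^{-s\lambda/2}\mu(ds)$, where
\begin{equation}\label{mu}
\mu\ \text{ is the image of }\ \kappa\,(1-s)^{k/2}\,\eta(d\alpha)\,W(dL)\ \text{ under }\ s=\frac1{1+\alpha L}.
\end{equation}

To justify the interchanges, let $W_+=(j-1)!\,\{-h'(L)\,dL+h(\infty)\Delta_\infty\}$. This is a positive measure, and $|W|\le CW_+$ by \eqref{der}. With $W_+$ in place of $W$, the right side of \eqref{will} is at most $h(v)$. Let $\mu_+$ be defined by \eqref{mu} with $W_+$ in place of $W$. Tonelli's theorem, applied to the same computation, gives $\int e^{-s\lambda/2}\mu_+(ds)\le\varphi(\lambda)$. By \eqref{mass}, $\mu_+$ is therefore finite and
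\[
\iint\left(\frac{2\pi}{\tau+s}\right)^{k/2}\Pi(d\tau)\,\mu_+(ds)\le\int p\,d\dn\theta<\infty.
\]
All the integrals above thus converge absolutely, and
\[
p(\lambda)=\int_{(0,\infty)}e^{-t\lambda/2}\,(\Pi*\mu)(dt).
\]
A signed measure is determined by its Laplace transform when the latter converges absolutely for $\lambda>0$. We have proved the following.

\begin{theorem}\label{T1}
Assume \eqref{base} and \eqref{ass}. For every $n^*>k_1$ and every $\delta$, the PEP prior has density
\[
\pi_1^{PEP}(\dn\beta_0,\dn\beta_e,\sigma)=\sigma^{-1-d_0}\int_0^\infty f_{N_k}(\dn\beta_e;\dn0,g\sigma^2\mt D^{-1})\,Q(dg),
\]
where $f_{N_k}$ is the normal density and $Q$ is the image of $(2\pi/t)^{k/2}(\Pi*\mu)(dt)$ under $g=\delta/t$, with $\mu$ given by \eqref{W} and \eqref{mu}. The signed measure $Q$ has finite total variation, it is the only such measure with this property, and it has total mass one if $d_0=0$. In particular, the PEP prior is a mixture of $g$-priors if and only if $\Pi*\mu\ge0$.
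\end{theorem}

For the flat baseline, $\Pi*\mu\propto\mu$, and $Q$ is proportional to the law of $\delta/t$ with $t\sim\mathrm{Beta}\big(\frac{n_1+d_0}2,\frac{n_1+d_1-d_0}2\big)$; see \eqref{matbeta} below with $q=1$. This is the result of Fouskakis and Ntzoufras (2022).

\section{Positivity of the Mixing Measure}\label{S3}

In this section $d=d_0$, and we write $\gamma=\gamma_0=\gamma_1$. Then $b=n_1/2$, $h=1/B$ and
\begin{equation}\label{phi}
\varphi(\lambda)=(2\pi)^{-k/2}\,\E\big[1/B(x/z)\big].
\end{equation}
By Bernstein's theorem, $Q\ge0$ if and only if $p$ is completely monotone on $(0,\infty)$. Finite pointwise limits of completely monotone functions are completely monotone; see Schilling, Song and Vondra\v cek (2012, Chapter~1) for both facts.

\subsection{The Critical Training Sample Size}

If $n_1\le2$ we may take $j=1$. Then $W=-h'(L)\,dL+h(\infty)\Delta_\infty\ge0$, and so $Q\ge0$ for every baseline.

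Now let $n_1\ge3$. Give the laws $G$ of proper baselines the topology of weak convergence on $(0,\infty)$, and let $\mathcal G$ be the set of those for which $Q\ge0$.

The set $\mathcal G$ is closed. Indeed, for fixed $\lambda>0$ and $v\ge0$, both $\psi(\lambda)$ and $B(v)$ are integrals against $G$ of bounded continuous functions of $\tau$. Since $1/B\le1/B(0)$, dominated convergence in \eqref{phi} shows that $p(\lambda)$ is continuous in $G$.

To show that $\mathcal G$ has empty interior, take any $G$ with compact support in $(0,\infty)$; such laws are dense. Fix $0<\epsilon<n_1/k$ and, for large $A$, put
\[
\Pi_A=\Pi+A^{-\gamma}\Delta_{\tau_A},\qquad \tau_A=A^{-1-\epsilon}.
\]
The added atom has $G$-mass proportional to $A^{-\gamma+(1+\epsilon)k/2}$, which tends to zero. Hence the normalized laws $G_A$ converge to $G$. We use the subscript $A$ for quantities computed from $\Pi_A$. For $\lambda,v>0$,
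\[
A^\gamma\psi_A(A\lambda)\to1,\qquad B_A(Av)\to B(\infty)+v^\gamma,
\]
where $0<B(\infty)<\infty$. The first limit holds because $\psi$ decays exponentially. The second is locally uniform, by monotonicity. If $x\sim\chi^2_k(A\lambda)$, then $x/A\to\lambda$ in probability. Since $1/B_A\le1/B(0)$, we obtain
\[
(2\pi)^{k/2}A^\gamma p_A(A\lambda)\longrightarrow\bar p(\lambda)=\E\left[\frac1{B(\infty)+(\lambda/z)^\gamma}\right].
\]
Choose $1<a<n_1/2$, which is possible because $n_1\ge3$. Then $a<\gamma$ and $\E z^{-a}<\infty$, so
\[
0<\bar p(0)-\bar p(\lambda)\le C\,\E\min\{1,(\lambda/z)^\gamma\}\le C\lambda^a\,\E z^{-a}.
\]
Thus $\bar p$ has right derivative zero at the origin and $\bar p(\lambda)<\bar p(0)$, so it is not convex. It follows that $p_A$ is not convex for any sufficiently large $A$, and hence $G_A\notin\mathcal G$. This gives the following dichotomy.

\begin{theorem}\label{T2}
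Let $d=d_0\ge0$, with $k$ and $\delta$ arbitrary.
\begin{enumerate}
\item[(i)] If $n^*\le k_1+2$, the PEP prior is a mixture of $g$-priors for every baseline \eqref{base}.
\item[(ii)] If $n^*\ge k_1+3$, the proper baselines whose PEP prior is a mixture of $g$-priors form a closed nowhere dense set.
\end{enumerate}
\end{theorem}

\subsection{The $g$-Prior as Baseline}\label{S32}

Suppose that $g=g_0$ is fixed under the baseline. Put $\tau_0=\delta/g_0$ and $c=\delta/(\delta+g_0)$. By \eqref{phi} and the binomial series,
\begin{equation}\label{nb}
\varphi(\lambda)=c^{-k/2}\,\E\left(\frac{1+cx/z}{1+x/z}\right)^\gamma
=c^{\gamma-k/2}\sum_{i=0}^\infty\frac{(\gamma)_i}{i!}(1-c)^i\,\E(1+cx/z)^{-i},
\end{equation}
where $(\gamma)_i$ is the rising factorial. Let $\Gamma_i$ be an independent gamma variable of shape $i$ and unit scale, with $\Gamma_0=0$. Then
\[
\E(1+cx/z)^{-i}=\E e^{-ax/2},\qquad a=2c\,\Gamma_i/z,
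\]
and $U=c/(c+a)$ has the $\mathrm{Beta}(n_1/2,i)$ law. Apply \eqref{mgf} and multiply by the baseline density. With $s=a/(1+a)$, the value $a$ contributes the $g$-prior with
\[
g=\frac\delta{\tau_0+s}=(1-c)(\delta+g_0U),
\]
multiplied by
\[
c^{-k/2}(1-s)^{k/2}\Big(\frac{\tau_0}{\tau_0+s}\Big)^{k/2}=(c+a)^{-k/2}=c^{-k/2}U^{k/2}.
\]
Multiplication by $U^{k/2}$ turns $\mathrm{Beta}(n_1/2,i)$ into $(n_1/2)_i/(n_0/2)_i$ times $\mathrm{Beta}(n_0/2,i)$. Hence we have the following.

\begin{proposition}\label{PZ}
For the $g$-prior baseline with $g=g_0$, the PEP prior is a mixture of $g$-priors for every $n^*>k_1$. The measure $Q$ is the sum over $i\ge0$ of the laws of
\[
g=\frac{g_0}{g_0+\delta}\,(\delta+g_0U_i),\qquad U_0=1,\quad U_i\sim\mathrm{Beta}(n_0/2,\,i),
\]
with weights
\[
c^{(n_1+d_0)/2}\,\frac{(\gamma)_i\,(n_1/2)_i}{(n_0/2)_i\;i!}\,(1-c)^i .
\]
For $d_0=0$ these are the negative binomial probabilities $c^{n_1/2}(n_1/2)_i(1-c)^i/i!$.
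\end{proposition}

Fouskakis et al.\ (2015) place the $g$-prior on all the coefficients and give $\sigma^2$ an inverse gamma prior, with parameters $(a_\sigma,b_\sigma)$ say, which we take to be common to both models. Their ratio $m_0^N/m_1^N$ is proportional to $\{(1+cx/\tilde z)/(1+x/\tilde z)\}^{a_\sigma+n^*/2}$, where
\[
\tilde z=z+\big(2b_\sigma+c\,|\mt P_0^*\dn y^*|^2/\delta\big)/\sigma^2 .
\]
This variable is independent of $x$, and its law depends only on $\sigma$ and on $\mt P_0^*(\mt X_0^*\dn\beta_0+\mt X_e^*\dn\beta_e)$. The expansion \eqref{nb} therefore shows that, given these two parameters, their prior for $\dn\beta_e$ is also a mixture of $g$-priors.

\subsection{The Hyper-$g/n$ Prior as Baseline}

Negative weights also occur in a standard setting. Take $k=1$, $d_0=0$, $\delta=n^*=n$, and the hyper-$g/n$ prior of Liang et al.\ (2008), with density proportional to $(1+g/n)^{-3/2}$. After rescaling, $\Pi(d\tau)=(1+\tau)^{-3/2}d\tau$, and the image of $\bar\Pi$ under $\tau\mapsto c$ is uniform on $(0,1)$.

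As $n\to\infty$ we have $n_0/z\to1$ in probability, so $B(x/z)\to\int_0^1e^{(1-c)x/2}dc$. Since $B\ge1$, equations \eqref{phi} and \eqref{mgf} show that $\varphi(\lambda)$ converges to a constant multiple of
\[
\E\frac{x}{e^{x/2}-1}=\sum_{i\ge1}\E\big[xe^{-ix/2}\big]
=\sum_{i\ge1}(1+i)^{-3/2}\Big(1+\frac\lambda{1+i}\Big)\exp\Big\{-\frac{i\lambda}{2(1+i)}\Big\}.
\]
The terms with $i\ge2$ sum to $O(\lambda e^{-\lambda/3})$ as $\lambda\to\infty$. The function $\psi$ does not depend on $n$, and $\psi(\lambda)=2\lambda^{-1}-6\lambda^{-2}+O(\lambda^{-3})$. The limit $p_\infty$ of $p$ therefore satisfies
\[
e^{\lambda/4}p_\infty(\lambda)=C\{1-\lambda^{-1}+O(\lambda^{-2})\},\qquad C>0.
\]
Suppose that $p_\infty(\lambda)=\int e^{-t\lambda/2}P(dt)$ with $P\ge0$. Boundedness of the left side above forces $P$ to be carried by $[1/2,\infty)$. Then $e^{\lambda/4}p_\infty$ is non-increasing and cannot approach its limit from below. So $p_\infty$ is not completely monotone, and we obtain the following.

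\begin{proposition}\label{PH}
With one added covariate, $d_0=0$, $\delta=n^*=n$ and the hyper-$g/n$ baseline above, the PEP prior is not a mixture of $g$-priors for any sufficiently large $n$.
\end{proposition}

\section{Other Scale Normal Mixtures as PEP Priors}\label{S4}

In their discussion, Fouskakis and Ntzoufras (2022) propose to look for a family of priors, built from imaginary data with two power parameters, that contains all mixtures of $g$-priors. We show that the PEP priors already form such a family once the baseline is allowed to vary.

Take $d_0=0$ and the baseline $\sigma^{-1}d\dn\beta_0\,d\sigma\,\Lambda(d\dn\theta)$, where $\Lambda$ is a non-zero rotation invariant measure. We identify such measures with their images under $\dn\theta\mapsto\lambda$. Let $\rho$ be the law of $v=x/z$ when $\lambda=0$. For general $\lambda$, the density of $v$ with respect to $\rho$ is the non-central $F$ ratio
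\[
K(\lambda,v)=e^{-\lambda/2}\,{}_1F_1\Big(\frac{n_0}2;\frac k2;\frac{\lambda v}{2(1+v)}\Big).
\]
It is positive and continuous on $[0,\infty)^2$, and non-decreasing in $v$.

Integrating \eqref{lik} over $\sigma$ gives
\[
\frac{m_1^N}{m_0^N}=\int e^{-\lambda/2}\,\E\exp\Big\{\frac{\chi\,\dn u^T\dn\theta}{(S+|\dn u|^2)^{1/2}}\Big\}\Lambda(d\dn\theta),\qquad \chi^2\sim\chi^2_{n_0}.
\]
Average over the direction of $\dn\theta$, expand in a power series, and use $\E\chi^{2i}=2^i(n_0/2)_i$. The result is
\begin{equation}\label{BL}
\frac{m_1^N}{m_0^N}=B_\Lambda\Big(\frac{|\dn u|^2}{S}\Big),\qquad B_\Lambda(v)=\int K(\lambda,v)\,\Lambda(d\lambda).
\end{equation}
Call $\Lambda$ \emph{admissible} if $B_\Lambda$ is finite on $[0,\infty)$, so that the baseline posterior exists. By \eqref{pep}, the PEP prior of $\dn\theta$ is then
\begin{equation}\label{sch}
\Lambda(d\lambda)\int K(\lambda,v)\,\frac{\rho(dv)}{B_\Lambda(v)}.
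\end{equation}
This is the first marginal of $K\cdot(\Lambda\otimes\rho/B_\Lambda)$, whose second marginal is $\rho$. Prescribing the PEP prior therefore amounts to solving a Schr\"odinger system. The link between reaching a prescribed Bayesian update by choice of prior and Schr\"odinger bridges is pointed out by Aw and Sidajaya (2026).

We use Theorem 3.2 of Jamison (1974), which extends Beurling (1960). It states that if $K$ is positive and continuous on the square of a $\sigma$-compact metric space, and $P$ and $\rho$ are Borel probability measures on that space, then there is exactly one $\sigma$-finite product measure $\Lambda\otimes\Lambda'$ such that $K\cdot(\Lambda\otimes\Lambda')$ has marginals $P$ and $\rho$.

Apply this on $[0,\infty)$, with $P$ the desired law of $\lambda$. The second marginal condition reads $B_\Lambda\Lambda'=\rho$. Hence $B_\Lambda$ is finite $\rho$-almost everywhere. It is non-decreasing and $\rho$ has unbounded support, so it is finite everywhere. Thus $\Lambda$ is admissible, $\Lambda'=\rho/B_\Lambda$, and \eqref{sch} equals $P$. Conversely, any admissible $\Lambda$ for which \eqref{sch} equals $P$ is locally finite and gives a solution $\Lambda\otimes\rho/B_\Lambda$. It is therefore determined up to a constant factor.

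\begin{theorem}\label{T3}
Let $d_0=0$, and fix $n^*>k_1$ and $\delta$. Every rotation invariant probability law for $\dn\theta$, and in particular every proper mixture of $g$-priors, is the PEP prior of an admissible baseline $\Lambda$. This baseline is unique up to a constant factor.
\end{theorem}

The theorem covers the hyper-$g$ and Zellner--Siow priors and the robust prior of Bayarri et al.\ (2012). The baseline it provides may be improper and need not be a normal mixture.

\section{Marginal Likelihoods and Information Consistency}

In this section $n^*=n$ and the imaginary design is the actual one. Let $R_{10}=RSS_1/RSS_0>0$ be computed from $\dn y$. Integrating the usual $g$-prior Bayes factor against $Q$ gives
\[
B_{10}^{PEP}=\int(1+g)^{(n_1+d_0)/2}\,(1+gR_{10})^{-(n_0+d_0)/2}\,Q(dg).
\]
The integrand is bounded in $g$, so this holds for every baseline of Theorem~\ref{T1}, whatever the sign of $Q$. For the $g$-prior baseline, Proposition~\ref{PZ} makes it a series of beta integrals.

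A prior is \emph{information consistent} if $B_{10}\to\infty$ as $R_{10}\to0$ (Bayarri et al., 2012). Fouskakis and Ntzoufras (2017) proved this for the PEP prior from the flat reference baseline. Take now a proper baseline with $d_0=0$, so that $\gamma=n_0/2$. As in \eqref{BL},
\[
B_{10}^{PEP}=\int K(\delta\lambda,v)\,p(\lambda)\,d\dn\theta,\qquad v=1/R_{10}-1.
\]
As $v\to\infty$, $K(\lambda,v)$ increases to $e^{-\lambda/2}{}_1F_1(n_0/2;k/2;\lambda/2)$. By the asymptotics of Kummer's function, this lies between two positive multiples of $(1+\lambda)^{n_1/2}$. The PEP prior is therefore information consistent if and only if $\int_1^\infty\lambda^{\gamma-1}p(\lambda)\,d\lambda=\infty$. In the same way, the baseline is information consistent if and only if $I(\infty)=\infty$, where
\[
I(\lambda)=\int_0^\lambda l^{\gamma-1}\psi(l)\,dl.
\]
If $I(\infty)<\infty$, the first integral is finite too, because $\varphi$ is bounded.

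Suppose that $I(\infty)=\infty$, and let $\lambda\ge1$. For $\tau\le1$,
\[
\frac{1+\lambda}{1+c\lambda}\le2\min(\lambda,1/\tau),\qquad
\int_0^\lambda l^{\gamma-1}e^{-\tau l/2}\,dl\ge\frac{\min(\lambda,1/\tau)^\gamma}{\gamma\sqrt e}.
\]
For $\tau>1$ the first ratio is at most $2$. Hence $B(\lambda)\le C\{1+I(\lambda)\}$. Since $\E x\le(k+1)\lambda$, Markov's inequality gives
\[
\Pr(x/z\le\lambda)\ge\tfrac12\Pr(z\ge2k+2)>0.
\]
By \eqref{phi} and the monotonicity of $B$, we get $\varphi(\lambda)\ge C'/\{1+I(\lambda)\}$ with $C'>0$. Therefore
\[
\int_1^\infty\lambda^{\gamma-1}p(\lambda)\,d\lambda\ge C'\int_1^\infty\frac{I'(\lambda)}{1+I(\lambda)}\,d\lambda=\infty .
\]

\begin{proposition}
Let $d_0=0$ and $n^*=n$, with the actual design as imaginary design. For any proper baseline and any $\delta$, the PEP prior is information consistent if and only if the baseline is.
\end{proposition}

\section{Several Responses and Designs of Any Rank}\label{S6}

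Let there now be $q$ responses, with coefficient matrices $\mt B_0$ and $\mt B_e$ and independent $N_q(\dn0,\Sigma)$ error rows. The reference baseline is $\pi_0^N\propto|\Sigma|^{-(q+1+d_0)/2}$, with $d_0\ge0$. We write $MN(0,\Omega,\Sigma)$ for the matrix normal law with row covariance $\Omega$ and column covariance $\Sigma$. The Wishart identities used below are in Muirhead (1982).

\subsection{The Flat Baseline}

We first record the flat case for comparison; see Torres-Ruiz et al.\ (2011) for intrinsic priors in this model. Let the design have full rank and $\pi_1^N\propto|\Sigma|^{-(q+1+d_1)/2}$, with $n_1\ge q$ and $n_1+d_1-d_0>q-1$. Put $\Theta=\mt D^{1/2}\mt B_e\Sigma^{-1/2}/\sqrt\delta$. By \eqref{pep}, the PEP prior is $\pi_0^N$ times a density for $\Theta$ proportional to
\[
\E\big[\,|\mt S|^{(n_1+d_1)/2}\,|\mt S+\mt U^T\mt U|^{-\gamma_0}\big],
\]
where $\mt S\sim W_q(n_1,\mt I)$ and $\mt U\sim MN(\Theta,\mt I,\mt I)$ are independent.

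The last determinant is proportional to $\int_{\mt V>0}|\mt V|^{\gamma_0-(q+1)/2}e^{-\mathrm{tr}\{\mt V(\mt S+\mt U^T\mt U)\}/2}d\mt V$. Taking expectations under this integral leaves, besides the power of $|\mt V|$, the factor
\[
|\mt I+\mt V|^{-n_1-(d_1+k)/2}\,e^{-\mathrm{tr}(\mt T\Theta^T\Theta)/2},\qquad \mt T=\mt V(\mt I+\mt V)^{-1}.
\]
Since $d\mt V=|\mt I-\mt T|^{-q-1}d\mt T$, we obtain the matrix beta mixture
\begin{equation}\label{matbeta}
\mt B_e|\Sigma,\mt T\sim MN\big(0,\delta\mt D^{-1},\Sigma^{1/2}\mt T^{-1}\Sigma^{1/2}\big),\qquad
\mt T\sim\mathrm{Beta}_q\Big(\frac{n_1+d_0}2,\frac{n_1+d_1-d_0}2\Big).
\end{equation}

\subsection{Conjugate Normal Baselines}

Now let $\pi_1^N$ be $\pi_0^N$ times $\mt B_e|\Sigma\sim MN(0,\Omega,\Sigma)$, with $\Omega$ positive definite. We assume that $\mt X_0^*$ has full rank and $n_0>q$. The matrix $\mt X_e^*$ may have any number of columns. Let $r\ge1$ be the rank of $\mt D$, and let $g_1,\dots,g_r$ be the non-zero eigenvalues of $\Omega\mt D$. Put $c_i=\delta/(\delta+g_i)$, $\gamma=(n_0+d_0)/2$, and let $\mt C=\mathrm{diag}(c_1,\dots,c_r,1,\dots,1)$ be of order $n_0$.

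Project the imaginary data on the orthogonal complement of $\mt X_0^*$, use a singular value decomposition of the projection of $\mt X_e^*\Omega^{1/2}$, and multiply on the right by $(\delta\Sigma)^{-1/2}$. The data become an $n_0\times q$ matrix $\mt Y=\bar\Theta+\mt Z$. Here $\mt Z$ has independent standard normal entries, and $\bar\Theta$ is an $r\times q$ linear transform $\Theta$ of $\mt B_e$, padded with zero rows. Under the baseline, the rows of $\Theta$ are independent $N_q(\dn0,(g_i/\delta)\mt I)$; write their joint density as a multiple of $e^{-F_0(\Theta)}$. Integrating out $\Sigma$ gives
\[
\frac{m_0^N}{m_1^N}\propto R(\mathrm{col}\,\mt Y)=\left(\frac{|\mt Y^T\mt C\mt Y|}{|\mt Y^T\mt Y|}\right)^\gamma\le1,
\]
which depends only on the column space of $\mt Y$. The PEP density of $\Theta$ is thus proportional to
\[
e^{-F_0(\Theta)}\phi(\Theta),\qquad \phi(\Theta)=\E R\big(\mathrm{col}(\bar\Theta+\mt Z)\big).
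\]
The remaining coordinates of $\mt B_e$ stay normal and independent of $\Theta$. Hence the prior of $\mt B_e$ given $\Sigma$ is a mixture of centred non-singular normal laws, with arbitrary covariance matrices, if and only if the prior of $\Theta$ is.

\paragraph{Sufficient conditions.}
Suppose that all the $c_i$ equal $c$. If $r=n_0$, then $R$ is constant and the PEP prior is the baseline. If $r<n_0$ and $q=1$, Proposition~\ref{PZ} applies with $(r,n_0-r)$ in place of $(k,n_1)$. If $r=1$, let $\dn u^T$ be the first row of $\mt Y$ and $\mt S$ the cross-product matrix of the other rows. Then
\begin{equation}\label{dual}
R=\Big(\frac{1+cv}{1+v}\Big)^\gamma,\qquad v=\dn u^T\mt S^{-1}\dn u=\frac xz,
\end{equation}
where $x\sim\chi_q^2(|\Theta|^2)$ and $z\sim\chi^2_{n_0-q}$ are independent. Proposition~\ref{PZ} applies with $(q,n_0-q)$ in place of $(k,n_1)$.

\paragraph{A necessary condition.}
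Suppose that $e^{-F_0}\phi=\int e^{-F}P(dF)$ almost everywhere, for a positive measure $P$ on positive definite quadratic forms in $\Theta$. The left side is bounded and continuous. By Fatou's lemma $P$ is finite, so the right side is continuous and the identity holds everywhere. Thus, for all $a>0$ and all $\Theta$,
\[
\phi(a\Theta)=\int e^{-a^2(F-F_0)(\Theta)}P(dF)\le1 .
\]
Letting $a\to\infty$ for $\Theta$ in a countable dense set shows that $F-F_0$ is positive semidefinite for $P$-almost all $F$. Consequently
\[
\phi_\infty(\Theta):=\lim_{a\to\infty}\phi(a\Theta)=P\{F:(F-F_0)(\Theta)=0\}.
\]
For $F\ne F_0$, the zero set of $F-F_0$ is a proper linear subspace. Such a subspace is almost surely missed by a standard normal matrix, and also by $\dn\xi\dn w^T$ with independent standard normal vectors $\dn\xi\in\R^r$ and $\dn w\in\R^q$. By Fubini's theorem,
\begin{equation}\label{const}
\phi_\infty=P\{F_0\}\quad\text{at almost every matrix, and at almost every }\dn\xi\dn w^T.
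\end{equation}

The limit can also be computed directly. Rotate the columns so that $\Theta=(\Theta_1,0)$ with $\Theta_1$ of full column rank. Dividing the first block of $a\bar\Theta+\mt Z$ by $a$ shows that
\[
\phi_\infty(\Theta)=\E R(\mathcal W_\Theta),\qquad \mathcal W_\Theta=\mathrm{col}\,\bar\Theta+\mt Z\ker\Theta .
\]
For $\Theta=\dn\xi\dn w^T$, this space is spanned by the padded vector $\dn\xi$ and $q-1$ standard normal vectors. So $\phi_\infty(\dn\xi\dn w^T)$ is free of $\dn w\neq\dn0$ and continuous in $\dn\xi\ne\dn0$. By \eqref{const}, it is constant.

\paragraph{Unequal eigenvalues.}
Suppose that $c_1<c_2$, and let $\dn e_1,\dn e_2$ be the first two coordinate vectors. If $q=1$, the values of $\phi_\infty$ at $\dn\xi=\dn e_1$ and $\dn\xi=\dn e_2$ are $c_1^\gamma<c_2^\gamma$. If $q\ge2$, let $\dn z_2,\dots,\dn z_{n_0}$ be independent $N_{q-1}(\dn0,\mt I)$ vectors, and put
\[
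\mt A=\sum_{i\ge3}\mt C_{ii}\,\dn z_i\dn z_i^T,\qquad \mt A_0=\sum_{i\ge2}\dn z_i\dn z_i^T.
\]
The matrix $\mt A$ is almost surely invertible, since $n_0-2\ge q-1$. By the determinant lemma, for $i=1,2$,
\[
\phi_\infty(\dn e_i\dn w^T)=\E\left[\frac{|\mt A|}{|\mt A_0|}\big(c_i+c_1c_2\,\dn z_2^T\mt A^{-1}\dn z_2\big)\right]^\gamma .
\]
The two values again differ, which is a contradiction.

\paragraph{Equal eigenvalues.}
Suppose that all the $c_i$ equal $c$, that $r<n_0$, and that $r_*=\min(r,q)\ge2$. Let $\mathcal E$ be the span of the first $r$ coordinates of $\R^{n_0}$. In terms of the principal angles $\omega_1,\dots,\omega_{r_*}$ between $\mathcal W$ and $\mathcal E$,
\[
R(\mathcal W)=\prod_{i=1}^{r_*}\{1-(1-c)\cos^2\omega_i\}^\gamma\ge c^{\gamma r_*},
\]
with equality if and only if $\dim(\mathcal W\cap\mathcal E)=r_*$. Equality holds for $\mathcal W_\Theta$ whenever $\Theta$ has rank $r_*$. If $\Theta$ has rank one, then almost surely
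\[
\dim(\mathcal W_\Theta\cap\mathcal E)=\max(1,\,q+r-n_0)<r_*.
\]
So $\phi_\infty$ equals $c^{\gamma r_*}$ at almost every matrix and is strictly larger at every matrix of rank one. This contradicts \eqref{const}, and completes the proof of the following.

\begin{theorem}\label{T4}
Let $n^*-k_0>q$, and let the baseline be $\mt B_e|\Sigma\sim MN(0,\Omega,\Sigma)$. The PEP prior of $\mt B_e$ given $\Sigma$ is a mixture of centred non-singular normal distributions if and only if
\[
g_1=\dots=g_r\qquad\text{and}\qquad\big(\min(r,q)=1\ \text{ or }\ r=n^*-k_0\big).
\]
\end{theorem}

In particular, a ridge baseline $\Omega\propto\mt I$ gives a normal mixture only if the non-zero singular values of $(\mt I-\mt P_0^*)\mt X_e^*$ are all equal.

Finally, take a design of full rank with $n^*\ge k_1+q$, and baselines that are proper mixtures over $g$ of $MN(0,g\mt D^{-1},\Sigma)$. If $\min(k,q)\ge2$, Theorem~\ref{T4} shows that even a fixed $g$ fails. If $k=1$, then \eqref{dual}, applied for each value of $g$, shows that the PEP density is that of Section~\ref{S3} with $(q,n_1-q+1)$ in place of $(k,n_1)$. A rotation invariant mixture of centred normal densities is completely monotone in $\lambda$, as one sees by restricting it to a ray. Theorem~\ref{T2} therefore settles the cases $k=1$ and $q=1$.

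\begin{corollary}
For a design of full rank with $n^*\ge k_1+q$, every proper baseline mixture of matrix $g$-priors has a PEP prior that is a mixture of centred non-singular normal distributions if and only if $\min(k,q)=1$ and $n^*\le k_1+q+1$.
\end{corollary}

\section{Discussion}

With one response, the representation of the PEP prior as an integral of $g$-priors does not depend on the baseline being flat. It holds for every baseline mixture, and the formula for the Bayes factor comes with it. Positivity of the weights is more delicate. It is guaranteed for training samples of size $k_1+1$ or $k_1+2$, and for the flat and $g$-prior baselines at every size, but it fails generically otherwise. This matters for computation, because samplers that treat $g$ as a latent variable require $Q\ge0$. With at least two responses and two added covariates, the flat baseline still gives a normal mixture, while no $g$-prior baseline of full rank does.

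Some questions are left open. For a given baseline with $n^*\ge k_1+3$, positivity is equivalent to $\Pi*\mu\ge0$, and we have not decided this condition for the Zellner--Siow prior. The baseline in Theorem~\ref{T3} is not explicit. We have also not studied consistency as $n\to\infty$ for general baselines.

\appendix
\section{Bounds on the Derivatives of $h$}

\begin{lemma}\label{L}
Under \eqref{ass}, the function $h$ in \eqref{Bh} is smooth and non-increasing, and satisfies \eqref{der}.
\end{lemma}

\begin{proof}
Let $\partial=v\,d/dv$, and put
\[
a=\frac v{1+v},\qquad a_c=\frac{cv}{1+cv},\qquad J_c=\Big(\frac{1+v}{1+cv}\Big)^{\gamma_1}.
\]
Then $0\le a_c\le a\le1$, $\partial a=a(1-a)$, $\partial a_c=a_c(1-a_c)$, and
\[
\partial J_c=\gamma_1(a-a_c)J_c,\qquad \partial(a-a_c)=(a-a_c)(1-a-a_c).
\]
By induction, $\partial^iJ_c$ equals $\partial J_c$ times a polynomial in $(a,a_c)$ that depends only on $i$ and $\gamma_1$. Since $\bar\Pi$ is finite, we may differentiate under the integral to get
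\[
|\partial^iB|\le C_i\,\partial B,\qquad 0\le\partial B\le\gamma_1B.
\]
The function $\partial^i\log B$ is a polynomial without constant term in the bounded quantities $\partial^lB/B$, $1\le l\le i$. Hence $|\partial^i\log B|\le C_i\,\partial\log B$, with new constants. Likewise $|\partial^i\log(1+v)|\le C_i\,\partial\log(1+v)$.

If $d\le d_0$, then $-\log h=(\gamma_0-\gamma_1)\log(1+v)+\log B$ with $\gamma_0\ge\gamma_1$. For the flat baseline, $-\log h=\gamma_0\log(1+v)$ plus a constant. In both cases
\[
0\le-\partial\log h\le\gamma_0,\qquad |\partial^i\log h|\le-C_i\,\partial\log h.
\]
Now $\partial^ih/h$ is a polynomial without constant term in $\partial^l\log h$, $1\le l\le i$, so $|\partial^ih|\le-C_i\,\partial h$. Finally, $v^ih^{(i)}$ is a linear combination of $\partial h,\dots,\partial^ih$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}\small
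\item Aw, C. C. and Sidajaya, P. (2026), `Schr\"odinger bridges via the hacking of Bayesian priors in classical and quantum regimes', arXiv:2603.18665.
\item Bayarri, M. J., Berger, J. O., Forte, A. and Garc\'ia-Donato, G. (2012), `Criteria for Bayesian model choice with application to variable selection', \emph{Annals of Statistics} \textbf{40}, 1550--1577.
\item Berger, J. O. and Pericchi, L. R. (1996), `The intrinsic Bayes factor for model selection and prediction', \emph{Journal of the American Statistical Association} \textbf{91}, 109--122.
\item Beurling, A. (1960), `An automorphism of product measures', \emph{Annals of Mathematics} \textbf{72}, 189--200.
\item Fouskakis, D. and Ntzoufras, I. (2016), `Power-conditional-expected priors: using $g$-priors with random imaginary data for variable selection', \emph{Journal of Computational and Graphical Statistics} \textbf{25}, 647--664.
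\item Fouskakis, D. and Ntzoufras, I. (2017), `Information consistency of the Jeffreys power-expected-posterior prior in Gaussian linear models', \emph{Metron} \textbf{75}, 371--380.
\item Fouskakis, D. and Ntzoufras, I. (2022), `Power-expected-posterior priors as mixtures of $g$-priors in normal linear models', \emph{Bayesian Analysis} \textbf{17}, 1073--1099; arXiv:2002.05782.
\item Fouskakis, D., Ntzoufras, I. and Draper, D. (2015), `Power-expected-posterior priors for variable selection in Gaussian linear models', \emph{Bayesian Analysis} \textbf{10}, 75--107.
\item Jamison, B. (1974), `Reciprocal processes', \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} \textbf{30}, 65--86.
\item Liang, F., Paulo, R., Molina, G., Clyde, M. A. and Berger, J. O. (2008), `Mixtures of $g$ priors for Bayesian variable selection', \emph{Journal of the American Statistical Association} \textbf{103}, 410--423.
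\item Muirhead, R. J. (1982), \emph{Aspects of Multivariate Statistical Theory}, Wiley, New York.
\item Mulder, J. and Pericchi, L. R. (2018), `The matrix-$F$ prior for estimating and testing covariance matrices', \emph{Bayesian Analysis} \textbf{13}, 1193--1214.
\item P\'erez, J. M. and Berger, J. O. (2002), `Expected-posterior prior distributions for model selection', \emph{Biometrika} \textbf{89}, 491--511.
\item Schilling, R. L., Song, R. and Vondra\v cek, Z. (2012), \emph{Bernstein Functions: Theory and Applications}, 2nd edn, De Gruyter, Berlin.
\item Torres-Ruiz, F., Moreno, E. and Gir\'on, F. J. (2011), `Intrinsic priors for model comparison in multivariate normal regression', \emph{Revista de la Real Academia de Ciencias Exactas, F\'isicas y Naturales, Serie A} \textbf{105}, 273--289.
\item Tzoumerkas, G., Fouskakis, D. and Ntzoufras, I. (2022), `A comparison of power-expected-posterior priors in shrinkage regression', \emph{Journal of Statistical Theory and Practice} \textbf{16}.
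\item Williamson, R. E. (1956), `Multiply monotone functions and their Laplace transforms', \emph{Duke Mathematical Journal} \textbf{23}, 189--207.
\item Womack, A. J., Le\'on-Novelo, L. and Casella, G. (2014), `Inference from intrinsic Bayes' procedures under model selection and uncertainty', \emph{Journal of the American Statistical Association} \textbf{109}, 1040--1053.
\item Zellner, A. (1986), `On assessing prior distributions and Bayesian regression analysis with $g$-prior distributions', in P. Goel and A. Zellner, eds, \emph{Bayesian Inference and Decision Techniques}, North-Holland, Amsterdam, 233--243.
\end{list}

\end{document}
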